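\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bbm,lmodern,mathrsfs,enumerate,parskip,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\Mcal}{\mathscr{M}}
\newcommand{\Ncal}{\mathscr{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\deff}{\delta_{\mathrm{eff}}}
\newcommand{\lc}{\widehat{\lambda}_c}

\title{\scshape A short proof of subcriticality for generalised weight-dependent random connection models}
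\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of a theorem of Jahnel and L\"uchtrath about random graphs on a marked Poisson process whose edges may depend on the surrounding points. If the graph is polynomially mixing and its effective decay exponent exceeds two, then the critical annulus-crossing intensity \(\lc\) is positive. For every \(\lambda<\lc\), the diameter and the size of the typical cluster then have finite moments up to an explicit order.

\noindent We keep Gou\'er\'e's two-scale inequality and remove most of the work around it. A path stopped at its farthest vertex is a local crossing at the scale of that vertex, so edges leaving a ball never have to be estimated. One induction serves both parts of the theorem, and one counting inequality controls both the diameter and the size.

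\smallskip
\noindent{\footnotesize\textbf{AMS-MSC 2020}: 60K35}
\end{abstract}

\section{Introduction}
Continuum percolation asks when a random graph, built on a Poisson process of intensity \(\lambda\) in \(\R^d\), has an infinite component. In Gilbert's model~\cite{Gilbert61} the edges have bounded length, and comparison with a branching process shows that all components are finite for small \(\lambda\); see~\cite{MR96}. The critical intensity \(\lambda_c\) is therefore positive. This comparison can fail once vertices carry heavy-tailed weights, as they may in the Boolean model and in weight-dependent random connection models~\cite{GHMM22}.

For the Boolean model, Gou\'er\'e~\cite{Gouere08,Gouere09} overcame the difficulty by studying the intensity \(\lc\le\lambda_c\) below which large annuli are unlikely to be crossed. In the absence of long edges, a crossing at one scale forces two distant crossings at a smaller scale. This gives a quadratic inequality between crossing probabilities. Jahnel and L\"uchtrath~\cite{JL23} carried the method over to models in which an edge may depend on the whole point configuration, using the effective decay exponent of Gracar, L\"uchtrath and M\"onch~\cite{GLM25} to control long edges. Their main result is Theorem~\ref{thm:main} below.

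Jacob~\cite{Jacob23} then observed that the quadratic inequality can be written directly for unrestricted crossings, and obtained a criterion for \(\lc>0\) in terms of long edges. Jacob, Jahnel and L\"uchtrath~\cite{JJL24} extended it to stationary point processes and proved a separate theorem on polynomial decay. Both works take as input the probability of a long edge with one end in a ball and the other end anywhere in space. To recover Theorem~\ref{thm:main} along this route, one must estimate that probability and afterwards pass from annuli to the typical cluster. Finer results for particular models are given in~\cite{JLO24,JKLM25}.

The present proof simplifies three steps.
\begin{enumerate}[(1)]
\item \emph{Edges are counted only inside a bounded ball.} Every unrestricted crossing contains a local crossing at the same or a larger scale (Lemma~\ref{lem:far}). This deterministic fact replaces the estimate on edges leaving a ball, which in~\cite{JL23} requires a location-dependent truncation of the marks and integration over an unbounded region. The only estimate on edges that remains is the one-line bound~\eqref{eq:long}.
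\item \emph{The recursion is solved once.} In~\cite{JL23} it is first iterated to obtain convergence to zero and then integrated to obtain moments. Here a single induction, started from a single scale, gives the polynomial rate. The two parts of the theorem differ only in the reason why the induction can start.
\item \emph{The edges at the origin are never examined.} Counting the vertices of a ball that lie in large components bounds the diameter and the size together (Lemma~\ref{lem:palm}). This also avoids comparing the graphs with and without a vertex at the origin. Such a comparison is delicate, because the added vertex may alter edges elsewhere.
\end{enumerate}

The two-scale inequality, which we prove in full as Lemma~\ref{lem:two}, is Gou\'er\'e's idea; a version with a covariance term appears in~\cite{Gouere09}. The level at which marks are truncated is taken from~\cite{JL23}. Starting an induction from one good scale is the classical finite-size argument, used for the Boolean model in~\cite{ATT18}, and Lemma~\ref{lem:palm} rests on the standard description of Palm probabilities as spatial averages. We are not aware of an earlier use of Lemma~\ref{lem:far} for the present purpose.

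\subsection{Framework}
Let \(d\ge1\), and let \(\cX\) be a Poisson process of intensity \(\lambda>0\) on \(\R^d\times(0,1)\). A vertex \(\x=(x,u_x)\in\cX\) has \emph{location} \(x\) and \emph{mark} \(u_x\). Given \(\cX\), the edges of the graph \(\G^\lambda\) are drawn by a rule that commutes with translations and joins \(\x\) and \(\y\) with probability \(\p(\x,\y,\cX\setminus\{\x,\y\})\). We write \(\P^\lambda\) and \(\E^\lambda\) for probability and expectation. We assume that, for all \(\lambda\) and all deterministic \(\x,\y\),
\begin{equation}\label{eq:phi}
\E^\lambda[\p(\x,\y,\cX)]\le\varphi(u_x,u_y,|x-y|^d),
\end{equation}
where \(\varphi\colon(0,1)^2\times(0,\infty)\to[0,1]\) is measurable and non-increasing in its last argument. This includes the setting of~\cite{JL23}, where in addition equality holds in~\eqref{eq:phi}, \(\p\) is rotation invariant, and \(\varphi\) is symmetric and integrable.

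Let \(\B(r,z)\) be the open ball of radius \(r\) around \(z\), and put \(\B(r)=\B(r,o)\), where \(o\) is the origin. For \(D\subset\R^d\), we write \(|D|\) for its volume and \(\cX(D)\) for the set of vertices located in \(D\). The symbol \(\sharp\) denotes cardinality.

The only result quoted in the proof is Mecke's equation~\cite[Theorems~4.1 and~4.4]{LP17}: for \(k\ge1\) and measurable \(h\ge0\),
\begin{equation}\label{eq:mecke}
\E^\lambda\sum_{\substack{\x_1,\dots,\x_k\in\cX\\ \text{distinct}}}h(\x_1,\dots,\x_k,\cX)
=\lambda^k\int\E^\lambda\big[h(\x_1,\dots,\x_k,\cX\cup\{\x_1,\dots,\x_k\})\big]\,\d\x_1\cdots\d\x_k .
\end{equation}

\subsection{Main result}
Under the Palm measure \(\P_o^\lambda\), a vertex at \(o\) with an independent uniform mark is added before the edges are drawn. Let \(\Ncal\) be the number of vertices in its component, and let \(\Mcal\) be the supremum of \(|x|^d\) over these vertices. The \emph{crossing} and \emph{local crossing} events are
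\begin{align*}
A(r)&=\{\text{some path starts in }\B(r)\text{ and ends outside }\B(2r)\},\\
G(r,z)&=\{\text{some path within }\B(3r,z)\text{ starts in }\B(r,z)\text{ and ends outside }\B(2r,z)\},
\end{align*}
and we set \(G(r)=G(r,o)\). We index by radii, so the parameter \(\alpha\) of~\cite{JL23} is \(r^d\). The critical annulus-crossing intensity is
\[
\lc=\inf\Big\{\lambda>0:\limsup_{r\to\infty}\P^\lambda(A(r))>0\Big\}.
\]

The first hypothesis concerns long edges. For \(\mu>0\) and \(n\ge1\), let
\[
I_\mu(n)=\int_{n^{-1-\mu}}^1\int_{n^{-1-\mu}}^1\varphi(u,v,n)\,\d u\,\d v,
\qquad
\psi^-(\mu)=-\limsup_{n\to\infty}\frac{\log I_\mu(n)}{\log n},
\]
with \(\log0=-\infty\), and define
\[
\deff^-=\lim_{\mu\downarrow0}\psi^-(\mu),\qquad
\bar\mu=\sup\{\mu>0:\mu<\psi^-(\mu)-2\}.
\]
The second concerns correlations. The graph is \emph{mixing with index} \(\zeta\in(0,\infty]\) if there is a constant \(C_{\mathrm{mix}}\) with
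\begin{equation}\label{eq:mix}
\big|\operatorname{Cov}\big(\1_{G(r)},\1_{G(r,z)}\big)\big|\le C_{\mathrm{mix}}\,\lambda\,r^{-d\zeta}
\qquad\text{for all }\lambda>0,\ r>1,\ |z|>6r.
\end{equation}
For \(\zeta=\infty\), the right-hand side is zero.

\begin{theorem}[Jahnel and L\"uchtrath {\cite[Theorem~1.1]{JL23}}]\label{thm:main}
Suppose that \(\G^\lambda\) is mixing with index \(\zeta>0\) and that \(\deff^->2\). Then
\begin{enumerate}[(i)]
\item \(\lc>0\), and
\item \(\E_o^\lambda\Mcal^a<\infty\) and \(\E_o^\lambda\Ncal^a<\infty\) whenever \(\lambda<\lc\) and \(0<a<\zeta\wedge\bar\mu\).
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem}~
\begin{enumerate}[(a)]
\item The proof gives \(\P_o^\lambda(\Mcal\vee\Ncal>t)=O(t^{-(\zeta\wedge\mu)})\) for every \(\mu<\bar\mu\). For this, and for \(\P^\lambda(A(r))\to0\), it needs only \(\liminf_r\P^\lambda(A(r))=0\). Hence it does not matter whether the limit defining \(\lc\) in~\cite{JL23} is read as an upper or a lower limit.
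\item The function in~\eqref{eq:phi} may be allowed to depend on the intensity, say \(\varphi=\varphi_\lambda\). Part~(ii) concerns one intensity at a time and holds with \(\deff^-\) and \(\bar\mu\) computed from \(\varphi_\lambda\). Part~(i) holds if \(\lambda^2\varphi_\lambda\le\varphi\) for all \(\lambda\le1\) and one function \(\varphi\) with \(\deff^->2\). Indeed, \eqref{eq:phi} is used only in~\eqref{eq:long}, where it is multiplied by \(\lambda^2\).
\item Our argument sums probabilities over geometric scales, which the polynomial hypotheses of the theorem permit. We do not reprove the criteria of~\cite{Jacob23,JJL24}, in which the errors may vanish arbitrarily slowly.
\end{enumerate}
\end{remark}

\subsection{Examples}
\paragraph{The weight-dependent random connection model}
Here \(\p=\varphi(u_x,u_y,|x-y|^d)\) and the edges are independent given \(\cX\). Local crossings in disjoint balls are independent, so \(\zeta=\infty\). Take for instance the Boolean-type rule \(\varphi(u,v,n)=\1\{n\le(u\wedge v)^{-\gamma}\}\) with \(0<\gamma<1\). Then \(I_\mu\) vanishes whenever \(\gamma(1+\mu)<1\), and the theorem gives all moments of order \(a<1/\gamma-1\). Further kernels are treated in~\cite{JL23,JJL24}.

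\paragraph{Soft Boolean model with local interference}
In this model from~\cite{JL23}, a connection probability depending only on the marks and the distance is divided by \(1+N\). The variable \(N\) counts the other vertices in a ball around one endpoint, whose volume \(\kappa\) depends on the mark of that endpoint. The averaged connection probability \(\varphi_\lambda\) thus depends on \(\lambda\). Since \(\lambda\,\E^\lambda[1/(1+N)]=(1-e^{-\lambda\kappa})/\kappa\) increases with \(\lambda\), we have \(\lambda\varphi_\lambda\le\varphi_1\) for \(\lambda\le1\). The domination required in Remark~\ref{rem}(b) therefore holds with \(\varphi=\varphi_1\).

\section{Proofs}
Since \(\deff^->2\), there are numbers \(\mu>0\) with \(\mu<\psi^-(\mu)-2\). Fix any one of them. By the definition of \(\psi^-\), and because \(I_\mu\le1\), there is a constant \(C_\mu\) such that
\begin{equation}\label{eq:I}
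I_\mu(n)\le C_\mu\,n^{-2-\mu}\qquad\text{for all }n\ge1.
\end{equation}
Throughout, we write
\[
b=\mu\wedge\zeta\qquad\text{and}\qquad g(r)=\P^\lambda(G(r)).
\]
We first show that it suffices to study local crossings, however long the edges may be.

\begin{lemma}\label{lem:far}
For every \(r>0\), we have \(G(r)\subset A(r)\subset\bigcup_{j\ge0}G\big((3/2)^jr\big)\).
\end{lemma}
\begin{proof}
The first inclusion holds by definition. For the second, take a path realising \(A(r)\) and stop it at a vertex \(\y\) farthest from the origin. As \(|y|\ge2r\), we have \(2s\le|y|<3s\) for some \(s=(3/2)^jr\) with \(j\ge0\). The stopped path starts in \(\B(r)\subset\B(s)\), stays within \(\B(3s)\) and ends outside \(\B(2s)\).
\end{proof}

The next lemma compares local crossings at two scales.

\begin{lemma}\label{lem:two}
For every \(\Lambda>0\) there is \(K\ge1\) such that, for all \(\lambda\le\Lambda\), \(r>1\) and \(s\in[10r,100r]\),
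\[
g(s)\le K\big(g(r)^2+r^{-db}\big).
\]
\end{lemma}
\begin{proof}
Put \(n=r^d\) and \(w=|\B(300)|\), so that \(D=\B(300r)\) has volume \(wn\). Let \(F\) be the event that an edge of length at least \(r\) has both ends in \(D\). On \(F\), either some vertex in \(D\) has mark below \(n^{-1-\mu}\), or there is such an edge with both marks at least \(n^{-1-\mu}\). Taking the expected numbers of these vertices and edges, and using \eqref{eq:mecke}, \eqref{eq:phi}, the monotonicity of \(\varphi\) and~\eqref{eq:I}, we get
\begin{equation}\label{eq:long}
\P^\lambda(F)\le\lambda wn\cdot n^{-1-\mu}+(\lambda wn)^2I_\mu(n)\le(\Lambda w+C_\mu\Lambda^2w^2)\,r^{-d\mu}.
\end{equation}

Fix a finite set \(Z\subset\R^d\) such that the balls \(\B(1,z)\), \(z\in Z\), cover \(\B(300)\). On \(G(s)\setminus F\), there is a path in \(D\) with all edges shorter than \(r\) whose end vertices satisfy \(|x-y|>s\ge10r\). Choose \(z,z'\in rZ\) with \(x\in\B(r,z)\) and \(y\in\B(r,z')\). Then \(|z-z'|>8r\). Followed from \(\x\), the path leaves \(\B(2r,z)\), and its first vertex outside this ball lies in \(\B(3r,z)\). Hence \(G(r,z)\) occurs. Reversing the path shows that \(G(r,z')\) occurs too. A union bound over the pairs with \(|z-z'|>8r\), translation invariance and~\eqref{eq:mix} give
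\[
g(s)\le\P^\lambda(F)+(\sharp Z)^2\big(g(r)^2+C_{\mathrm{mix}}\Lambda\,r^{-d\zeta}\big).
\]
Together with~\eqref{eq:long}, this proves the lemma.
\end{proof}

The last lemma passes from crossings to the typical cluster.

\begin{lemma}\label{lem:palm}
Let \(\lambda,r>0\) and \(m=\lambda|\B(2r)|\). Then
\[
\P_o^\lambda\big(\Mcal>(3r)^d\text{ or }\Ncal>2m\big)\le2^{d+1}\big(\P^\lambda(A(r))+(e/4)^m\big).
\]
\end{lemma}
\begin{proof}
Call a vertex \emph{bad} if its component contains a vertex at distance more than \(3r\) from it or has more than \(2m\) vertices. Let \(W\) be the number of bad vertices in \(\B(r)\). By~\eqref{eq:mecke} and translation invariance, the probability to be bounded equals \(\E^\lambda W/(\lambda|\B(r)|)=2^d\,\E^\lambda W/m\).

Let \(Y=\sharp\cX(\B(2r))\), a Poisson variable with mean \(m\). If \(A(r)\) fails, every component meeting \(\B(r)\) lies in \(\B(2r)\). If moreover \(Y\le2m\), then \(W=0\). Since always \(W\le Y\), it follows that
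\[
W\le2m\,\1_{A(r)}+Y\,\1\{Y>2m\}.
\]
The last term has expectation at most \(\E^\lambda[Y2^{Y-2m}]=2m(e/4)^m\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given \(\Lambda\), take \(K\) from Lemma~\ref{lem:two} and set
\[
\theta=10^{-db},\qquad\varepsilon=\frac{\theta}{2K},\qquad R_0=\varepsilon^{-2/(db)}>1.
\]
Suppose that \(\lambda\le\Lambda\) and that
\begin{equation}\label{eq:start}
g(R)\le\varepsilon\quad\text{for some }R\ge R_0.
\end{equation}
Let \(r_k=10^kR\), so that \(r_k^{-db}\le\varepsilon^2\theta^k\). If \(g(r_k)\le\varepsilon\theta^k\), as is the case for \(k=0\), then Lemma~\ref{lem:two} yields
\[
g(s)\le K\big(\varepsilon^2\theta^{2k}+\varepsilon^2\theta^k\big)\le\varepsilon\theta^{k+1}
\qquad\text{for all }s\in[r_{k+1},r_{k+2}].
\]
The choice \(s=r_{k+1}\) closes the induction, so this bound holds for every \(k\ge0\). It implies \(g(s)\le(10R/s)^{db}\) for all \(s\ge10R\). By Lemma~\ref{lem:far}, condition~\eqref{eq:start} therefore gives
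\begin{equation}\label{eq:decay}
\P^\lambda(A(r))\le\sum_{j\ge0}g\big((3/2)^jr\big)=O(r^{-db})\qquad\text{as }r\to\infty.
\end{equation}

For Part~(i), take \(\Lambda=1\). The event \(G(R_0)\) requires a vertex in \(\B(R_0)\), so \(g(R_0)\le\lambda|\B(R_0)|\). Thus \eqref{eq:start}, and with it~\eqref{eq:decay}, holds for all \(\lambda\le1\wedge(\varepsilon/|\B(R_0)|)\). Hence \(\lc>0\).

For Part~(ii), fix \(\lambda<\lc\) and take \(\Lambda=\lambda\). Now \(g(R)\le\P^\lambda(A(R))\to0\), so \eqref{eq:start} and~\eqref{eq:decay} hold again. Both thresholds in Lemma~\ref{lem:palm} are constant multiples of \(r^d\), and \((e/4)^m\) decays exponentially in \(r^d\). Consequently,
\[
\P_o^\lambda(\Mcal\vee\Ncal>t)=O(t^{-b})\qquad\text{as }t\to\infty,
\]
and \(\Mcal\) and \(\Ncal\) have finite moments of every order in \((0,b)\). Given \(0<a<\zeta\wedge\bar\mu\), the definition of \(\bar\mu\) allows us to choose \(\mu>a\) at the start of this section. Then \(a<b\), which completes the proof.
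\end{proof}

\end{document}
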